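\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Ind}{Ind}
\newcommand\la{\lambda}
\newcommand\F{\mathbb F}
\newcommand\HH{\mathscr H}
\newcommand\Sp{\mathrm S}
\newcommand\DD{\mathrm D}
\newcommand\sfs{\mathsf s}
\newcommand\sft{\mathsf t}
\newcommand\sfu{\mathsf u}
\newcommand\sfv{\mathsf v}
\newcommand\lf{_{\mathrm L}}
\newcommand\rg{_{\mathrm R}}
\newcommand\tp{_{\mathrm T}}
\newcommand\bt{_{\mathrm B}}
\newcommand\dual{^{\circledast}}
\newcommand\cj{\mathbin{\#}}
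\newcommand\rj{\mathbin{\bar\#}}
\newcommand\id{\mathrm{id}}
\newcommand\pair[2]{\langle#1,#2\rangle}
\renewcommand\phi{\varphi}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Row and column removal for arbitrary homomorphisms\\ between graded Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayers and Speyer proved a generalised column removal theorem for the \emph{dominated} homomorphisms between graded Specht modules for KLR algebras of type A. We treat arbitrary homomorphisms. For every quantum characteristic $e$ and multicharge $\kappa$, we determine exactly which homomorphisms on the two sides of a cut can be joined, and we describe all homomorphisms that respect the cut. We then find necessary and sufficient conditions on $e$, $\kappa$ and the cut for column removal to hold for full homomorphism spaces. For cuts between components we extend the theorem to higher Ext groups, in a range of degrees which cannot be enlarged in general.

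We also prove the explicit formula for row removal conjectured by Fayers and Speyer, for one fixed choice of reduced expressions, and we show that the choice cannot be arbitrary.
\end{abstract}

\section{Introduction}

Brundan and Kleshchev \cite{bk} identified the Ariki--Koike algebras and their degenerate analogues with cyclotomic quotients of the KLR algebras $\HH_n$ of \cite{kl,rouq}. Their Specht modules $\Sp_\la$ are therefore graded \cite{bkw}, and they have homogeneous presentations as $\HH_n$-modules \cite{kmr}. These modules depend on a quantum characteristic $e$ and a multicharge $\kappa=(\kappa_1,\dots,\kappa_l)$. They are least well understood when $e=2$ or $\kappa$ has repeated entries, and in these cases they can be decomposable.

Suppose that cutting two multipartitions $\la$ and $\mu$ after column $c$ of component $m$ leaves left-hand parts $\la\lf,\mu\lf$ of equal size, and right-hand parts $\la\rg,\mu\rg$. The column removal problem asks whether
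\begin{equation}\label{removal}
\Hom(\Sp_\la,\Sp_\mu)\cong\Hom(\Sp_{\la\lf},\Sp_{\mu\lf})\otimes\Hom(\Sp_{\la\rg},\Sp_{\mu\rg}).
\end{equation}
For $l=1$ and $e\neq2$ this is due to Fayers and Lyle \cite{fl} and Lyle and Mathas \cite{lm}; see \cite{don,ps} for Ext groups in level one. Fayers and Speyer \cite{fs} proved a graded version for all $e$ and $\kappa$, with each space replaced by its subspace of dominated homomorphisms. They showed that all homomorphisms are dominated if $e\neq2$ and the $\kappa_i$ are distinct, and they conjectured an explicit formula for the corresponding row removal isomorphism. Bowman and Speyer \cite{bs} later proved a removal theorem for Ext groups between standard modules of diagrammatic Cherednik algebras. Passing from standard modules to Specht modules requires restrictions on the parameters (compare \cite[\S7]{hm3}), so their theorem does not decide \eqref{removal} when $e=2$ or $\kappa$ has repeated entries.

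In this paper we drop the assumption that homomorphisms are dominated. We show that a homomorphism which respects one such cut through the interior of $\la^{(m)}$ must be dominated throughout component $m$. Conversely, no condition is needed in any other component. This gives a tensor product decomposition of the space of all homomorphisms respecting the cut (Theorem~\ref{main}), which contains the main theorem of \cite{fs}. We deduce (Theorem~\ref{classify}) that \eqref{removal} holds for all $\la$ and $\mu$ if and only if one of the following holds.
\begin{enumerate}
\item[(A)] $c=0$, and the sets $\{\kappa_1,\dots,\kappa_m\}$ and $\{\kappa_{m+1},\dots,\kappa_l\}$ are disjoint.
\item[(B)] $c\ge1$, $e\neq2$, the sets $\{\kappa_1,\dots,\kappa_{m-1}\}$, $\{\kappa_m\}$ and $\{\kappa_{m+1},\dots,\kappa_l\}$ are pairwise disjoint, and $\kappa_m+c\notin\{\kappa_1,\dots,\kappa_{m-1}\}$.
\end{enumerate}
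When neither holds there may be homomorphisms which do not respect the cut, and we do not describe these. In case (A), \eqref{removal} extends to $\Ext^i$ whenever $i$ is less than the distance between the two sets of charges (Theorem~\ref{ext}).

We also settle the conjecture in \cite[\S4.4]{fs}. Its statement involves a basis which depends on a choice of reduced expressions. We prove it for a standard normal form, the same for all Specht modules and all cuts, and for a larger class of homomorphisms (Theorem~\ref{conj}). For arbitrary choices it is false.

The paper is arranged as follows. Section~\ref{backsec} collects the notation and the known results that we use. In Section~\ref{wallsec} we study how domination spreads from one cut to another. Sections~\ref{colsec}, \ref{rowsec} and \ref{extsec} deal with column removal, row removal and Ext groups, and Section~\ref{indsec} is an index of notation.

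\section{Background}\label{backsec}

Our conventions are those of \cite{fs}. We fix a field $\F$, an element $e\in\{2,3,\dots\}\cup\{\infty\}$ and a multicharge $\kappa\in I^l$, where $I=\mathbb Z/e\mathbb Z$ (or $\mathbb Z$ if $e=\infty$). Modules are graded and finite-dimensional, and $\Hom$ and $\Ext$ include maps of all degrees.

\subsection{Tableaux, walls and floors}\label{tabsec}

An $l$-multipartition $\la$ of $n$ has Young diagram $[\la]=\{(r,c,m):c\le\la^{(m)}_r\}$. The node $(r,c,m)$ has residue $\kappa_m+c-r\in I$, and the multiset of residues is the \emph{content} of $\la$. The components are drawn along a diagonal, with the first at the top right and the last at the bottom left.

A $\la$-tableau is a bijection $\sft:[\la]\to\{1,\dots,n\}$. We write $i(\sft)$ for its residue sequence and $\Std(\la)$ for the set of standard tableaux. The tableau $\sft_\la$ is filled down successive columns from left to right, and $\sft^\la$ along successive rows from top to bottom. Their residue sequences are $i_\la$ and $i^\la$. Define permutations by $w_\sft\sft_\la=\sft=w^\sft\sft^\la$, and write $\sfs\trianglelefteq\sft$ if $w_\sfs\le w_\sft$ in the Bruhat order. For standard tableaux this is equivalent to $w^\sfs\ge w^\sft$. A \emph{lower set} is a subset of $\Std(\la)$ which is closed downwards under $\trianglelefteq$. We often use the fact that
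\begin{equation}\label{bruhat}
w\le w'\quad\Longrightarrow\quad|\{a\le p:w(a)\le k\}|\ge|\{a\le p:w'(a)\le k\}|\quad\text{for all }p,k.
\end{equation}

A \emph{wall} is a pair $x=(c,m)$ with $c\ge0$ and $1\le m\le l$. The nodes \emph{left} of $x$ are those in components $m+1,\dots,l$ and those in the first $c$ columns of component $m$. Cutting $\la$ at $x$ gives multipartitions $\la\lf=\la\lf(x)$ and $\la\rg=\la\rg(x)$, with multicharges $(\kappa_m,\dots,\kappa_l)$ and $(\kappa_1,\dots,\kappa_{m-1},\kappa_m+c)$. We say that $x$ \emph{splits} $\la$ if $1\le c<\la^{(m)}_1$.

A \emph{floor} $(r,m)$ is the horizontal analogue: the nodes \emph{above} it are those in components $1,\dots,m-1$ and those in the first $r$ rows of component $m$. It cuts $\la$ into $\la\tp$ and $\la\bt$, with multicharges $(\kappa_1,\dots,\kappa_m)$ and $(\kappa_m-r,\kappa_{m+1},\dots,\kappa_l)$. Nodes keep their coordinates after cutting, so the component which has been cut is always called component $m$. Given multipartitions $\la,\mu$ of $n$, a wall is \emph{balanced} if $|\la\lf|=|\mu\lf|$, and a floor is balanced if $|\la\tp|=|\mu\tp|$.

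Let $\rho_x(\sft,k)$ be the number of entries at most $k$ lying right of $x$ in $\sft$. By \eqref{bruhat}, $\sfs\trianglelefteq\sft$ implies $\rho_x(\sfs,k)\le\rho_x(\sft,k)$. Similarly, the standard tableaux in which one of $1,\dots,k$ lies below a given floor form a lower set.

\subsection{KLR algebras and Specht modules}\label{klrsec}

Put $Q_{ii}=0$, and $Q_{ij}(u,v)=(v-u)^{\delta_{j,i-1}}(u-v)^{\delta_{j,i+1}}$ for $i\neq j$. The algebra $\HH_n$ is the direct sum, over all contents of size $n$, of the algebras generated by $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and orthogonal idempotents $e(i)$ summing to $1$, where $i\in I^n$ has the given content. The $y_r$ commute with each other and with the $e(i)$. The element $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$. The other relations are
\begin{gather*}
\psi_re(i)=e(s_ri)\psi_r,\qquad\psi_r^2e(i)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(i),\\
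(\psi_ry_{r+1}-y_r\psi_r)e(i)=(y_{r+1}\psi_r-\psi_ry_r)e(i)=\delta_{i_ri_{r+1}}e(i),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(i)=\delta_{i_ri_{r+2}}\frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}e(i).
\end{gather*}
We let $\HH_j\otimes\HH_{n-j}$ act on the first $j$ and last $n-j$ positions, and write $X\circ Y=\Ind(X\boxtimes Y)$.

The column Specht module $\Sp_\la$ \cite[\S7]{kmr} has a generator $z_\la=e(i_\la)z_\la$. The defining relations say that $z_\la$ is killed by every $y_r$, by $\psi_r$ when $r$ and $r+1$ share a column of $\sft_\la$, and by a Garnir element $\mathsf g_A$ for each $A=(r,c,m)$ with $(r,c+1,m)\in[\la]$. We need only two properties of $\mathsf g_A$ \cite[\S2.7]{fs}. It is a combination of products of the $\psi_j$ with $\sft_\la(A)\le j<\sft_\la(r,c+1,m)$, and it depends only on $e$, $r$, $\sft_\la(A)$ and the length of the column containing $A$. The degree of $z_\la$ is the number of pairs $(A,A')$ of nodes of equal residue such that $A=(r,c,m)\in[\la]$ and $A'$ is either $(1,1,m')$ with $m'<m$, or $(1,c+1,m)$ with $r>1$.

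For $\sft\in\Std(\la)$, a reduced expression for $w_\sft$ gives a product $\psi_\sft$ of the generators $\psi_j$. The vectors $v_\sft=\psi_\sft z_\la$ form a basis of $\Sp_\la$. The module and this basis are defined over $\mathbb Z$, so the next result holds over every field.

\begin{propn}[{\cite[4.8--4.11]{bkw}, \cite[\S2.7]{fs}}]\label{action}
Suppose $\sft\in\Std(\la)$.
\begin{enumerate}
\item Changing the reduced expression alters $v_\sft$ by a combination of the $v_\sfu$ with $\sfu\vartriangleleft\sft$. Each $y_jv_\sft$ is also such a combination.
\item If $s_j\sft$ is standard and $s_j\sft\vartriangleright\sft$, then $\psi_jv_\sft$ is a combination of the $v_\sfu$ with $\sfu\trianglelefteq s_j\sft$. Otherwise it is a combination of the $v_\sfu$ with $\sfu\trianglelefteq\sft$.
\item For suitable reduced expressions, the restriction of $\Sp_\la$ to $\HH_j$ has a filtration by spans of basis vectors, with one layer for each placement of $j+1,\dots,n$. If the remaining nodes form $[\nu]$, then the layer is isomorphic to a shift of $\Sp_\nu$, by the map which deletes $j+1,\dots,n$ from each tableau.
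\end{enumerate}
\end{propn}

So the span of the $v_\sft$ over a lower set $L$ does not depend on the reduced expressions. It is stable under the $y_j$, and it is stable under $\psi_j$ if $s_jL\cap\Std(\la)\subseteq L$. In particular,
\[
N_x(\la,j)=\langle v_\sft:\rho_x(\sft,j)=0\rangle
\]
is an $\HH_j\otimes\HH_{n-j}$-submodule of $\Sp_\la$. Induction on the number of factors also gives the following.

\begin{lemma}\label{subexp}
Suppose $h$ is a product of generators, in which the factors $\psi_j$ are $\psi_{j_1},\dots,\psi_{j_p}$ in that order. If $v_\sft$ occurs in $hz_\la$, then $w_\sft$ is the product of a subexpression of $s_{j_1}\cdots s_{j_p}$.
\end{lemma}

For any wall $x$, the presentations and bases show that $z_{\la\lf}\otimes z_{\la\rg}\mapsto z_\la$ defines an isomorphism
\begin{equation}\label{iota}
\iota:\Sp_{\la\lf}\boxtimes\Sp_{\la\rg}\longrightarrow N_x(\la,|\la\lf|).
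\end{equation}
Its degree is the number of pairs $(A,m')$ with $m'<m$ and $A\in[\la\lf]$ of residue $\kappa_{m'}$, so it depends only on the content of $\la\lf$. The only defining relations of $\Sp_\la$ which do not come from $\la\lf$ or $\la\rg$ are the Garnir relations at nodes $(r,c,m)$. If $x$ does not split $\la$ there are none, and then $\Sp_\la\cong\Sp_{\la\lf}\circ\Sp_{\la\rg}$ up to shift.

\subsection{Row Specht modules and duality}\label{dualsec}

The row Specht module $\Sp^\la$ has a generator $z^\la$ and a basis $v^\sft=\psi^\sft z^\la$, where $\psi^\sft$ comes from a reduced expression for $w^\sft$. Twisting by the sign automorphism turns it into the column Specht module for the conjugate multipartition and multicharge \cite[Theorem~8.5]{kmr}. So every statement about column Specht modules and walls has a \emph{row version}, in which left and right become top and bottom.

Let $\tau$ be the anti-automorphism of $\HH_n$ fixing the generators.

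\begin{propn}[{\cite[Theorem~7.25]{kmr}, \cite[\S3.3]{fs}}]\label{form}
There is a non-degenerate homogeneous pairing $\Sp_\la\times\Sp^\la\to\F$ such that $\pair{ha}b=\pair a{\tau(h)b}$,
\[
\pair{v_\sft}{z^\la}=\delta_{\sft,\sft^\la},\qquad\pair{z_\la}{v^\sft}=\delta_{\sft,\sft_\la},\qquad\pair{v_\sft}{v^\sfu}=0\text{ unless }\sft\trianglerighteq\sfu.
\]
\end{propn}

Let $\{f_\sft\}$ be the basis of $\Sp_\la$ dual to $\{v^\sft\}$. If $L$ is a lower set, then comparing dimensions gives
\begin{equation}\label{perp}
\langle v_\sft:\sft\in L\rangle=\langle v^\sfu:\sfu\notin L\rangle^\perp=\langle f_\sft:\sft\in L\rangle.
\end{equation}
We write $\phi\dual:\Sp^\mu\to\Sp^\la$ for the adjoint of $\phi:\Sp_\la\to\Sp_\mu$. Taking adjoints preserves degrees.

\section{Walls and $m$-dominated homomorphisms}\label{wallsec}

From now on $\la$ and $\mu$ are $l$-multipartitions of $n$.

\begin{defn}
A $\mu$-tableau \emph{respects} the wall $x$ if its entries $1,\dots,|\la\lf(x)|$ lie left of $x$. A homomorphism $\phi:\Sp_\la\to\Sp_\mu$ respects $x$ if $\phi(z_\la)\in N_x(\mu,|\la\lf(x)|)$. A tableau or homomorphism is \emph{$m$-dominated} if it respects $(c,m)$ for every $c\ge0$. We write $\Hom^x(\Sp_\la,\Sp_\mu)$ for the space of homomorphisms respecting $x$, and $\DD_m(\la,\mu)$ for the space of $m$-dominated homomorphisms.

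A homomorphism $\chi:\Sp^\mu\to\Sp^\la$ respects a floor if $\chi(z^\mu)$ is a combination of vectors $v^\sfs$ with $1,\dots,|\mu\tp|$ above that floor in $\sfs$. It is \emph{$m$-row-dominated} if it respects $(r,m)$ for every $r\ge0$.
\end{defn}

These conditions define graded subspaces. A homomorphism is dominated in the sense of \cite{fs} exactly when it is $m$-dominated for every $m$. The aim of this section is the following.

\begin{thm}\label{rigid}
Suppose the wall $(c,m)$ is balanced and splits $\la$. Then every homomorphism $\Sp_\la\to\Sp_\mu$ which respects $(c,m)$ is $m$-dominated.
\end{thm}

\subsection{Duality}

Our main tool adapts the subexpression argument of \cite[\S3.3]{fs} to a single wall.

\begin{lemma}\label{count}
Suppose $\phi:\Sp_\la\to\Sp_\mu$ respects $x$, and $\sfs\in\Std(\la)$ satisfies $\pair{\phi(v_\sfs)}{z^\mu}\neq0$. Then $\rho_x(\sfs,k)\ge\rho_x(\sft^\mu,k)$ for all $k$.
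\end{lemma}

\begin{proof}
Put $j=|\la\lf|$. The vector $v_{\sft^\mu}$ occurs in $\psi_\sfs\psi_\sft z_\mu$ for some $\sft$ with $\rho_x(\sft,j)=0$. By Lemma~\ref{subexp}, $\sft^\mu=w\sfu$ for some $w\le w_\sfs$ and some tableau $\sfu\trianglelefteq\sft$. All entries right of $x$ in $\sfu$ exceed $j$, so \eqref{bruhat} gives
\[
\rho_x(\sft^\mu,k)\le|\{a>j:w(a)\le k\}|\le|\{a>j:w_\sfs(a)\le k\}|=\rho_x(\sfs,k).\qedhere
\]
\end{proof}

\begin{propn}\label{duality}
For a homomorphism $\phi:\Sp_\la\to\Sp_\mu$, the following are equivalent.
\begin{enumerate}
\item $\phi$ respects the walls $(0,m)$ and $(1,m)$.
\item $\phi\dual$ is $m$-row-dominated.
\item $\phi\dual$ respects the floors $(0,m)$ and $(1,m)$.
\item $\phi$ is $m$-dominated.
\end{enumerate}
\end{propn}

\begin{proof}
Assume (1), take a floor $(r,m)$ and put $k=|\mu\tp|$. In $\sft^\mu$, none of $1,\dots,k$ lies left of the wall $(0,m)$, and at most $r$ of them lie left of $(1,m)$. By Lemma~\ref{count}, the same holds in any standard $\sfs$ with $\pair{v_\sfs}{\phi\dual(z^\mu)}\neq0$. So $1,\dots,k$ lie above the floor in $\sfs$, and (2) follows from \eqref{perp}. The row version of this argument shows that (3) implies (4). The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(1) are trivial.
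\end{proof}

\subsection{Moving a wall}

\begin{lemma}\label{witness}
Suppose $\phi:\Sp_\la\to\Sp_\mu$ does not respect the wall $x'$. Let $\alpha$ be the $l$-multipartition formed by the nodes of $\la$ left of $x'$. Then there are an $l$-multipartition $\nu$ with a node right of $x'$, and a tableau $\sfs\in\Std(\alpha)$, such that $i(\sfs)=i^\nu$ and
\[
\rho_x(\sfs,k)\ge\rho_x(\sft^\nu,k)
\]
for all $k$ and all walls $x$ left of $x'$ which $\phi$ respects.
\end{lemma}

\begin{proof}
Put $j=|\alpha|$. The map $z_\alpha\mapsto\phi(z_\la)$ gives a non-zero $\HH_j$-homomorphism from $\Sp_\alpha$ to $\Sp_\mu/N_{x'}(\mu,j)$. By Proposition~\ref{action}(3), this quotient is filtered by modules $\Sp_\nu$ for which $\nu$ has a node right of $x'$. Projecting to the highest layer met by the image gives a non-zero map $\phi':\Sp_\alpha\to\Sp_\nu$. Each tableau occurring in $\phi'(z_\alpha)$ is the restriction of one occurring in $\phi(z_\la)$, so $\phi'$ respects all the walls $x$ in the statement. Since $z^\nu$ generates $\Sp^\nu$, there is $\sfs\in\Std(\alpha)$ with $\pair{\phi'(v_\sfs)}{z^\nu}\neq0$. Then $i(\sfs)=i^\nu$, and Lemma~\ref{count} applies.
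\end{proof}

Parts (2) and (3) of the next result refine the criterion in \cite[\S3.2]{fs}. Part (1) holds for all $e$ and $\kappa$.

\begin{propn}\label{move}
Let $\phi:\Sp_\la\to\Sp_\mu$ be a homomorphism.
\begin{enumerate}
\item If $c\ge1$ and $\phi$ respects $(c,m)$, then $\phi$ respects $(c+1,m)$.
\item If $\{\kappa_1,\dots,\kappa_m\}$ and $\{\kappa_{m+1},\dots,\kappa_l\}$ are disjoint, then $\phi$ respects $(0,m)$.
\item If $e\neq2$ and the sets $\{\kappa_1,\dots,\kappa_{m-1}\}$, $\{\kappa_m\}$, $\{\kappa_{m+1},\dots,\kappa_l\}$ are pairwise disjoint, then $\phi$ is $m$-dominated.
\end{enumerate}
\end{propn}

\begin{proof}
(1) Suppose not, and apply Lemma~\ref{witness} with $x'=(c+1,m)$ and $x=(c,m)$. The nodes of $\alpha$ right of $x$ lie in column $c+1$ of component $m$, and $\sfs(r,c+1,m)\ge r(c+1)$. Since $c\ge1$, we get $\rho_x(\sfs,1)=0$ and $\rho_x(\sfs,c+2)\le1$. If $\nu$ has a node in a component before the $m$th, then $\rho_x(\sft^\nu,1)=1$. If not, then $\nu^{(m)}_1\ge c+2$ and $\rho_x(\sft^\nu,c+2)=2$. Both cases contradict the lemma.

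(2) Suppose not, and apply the lemma with $x'=(0,m)$. The first term of $i^\nu$ lies in the first set and the first term of $i(\sfs)$ lies in the second, a contradiction.

(3) By (2), $\phi$ respects $x=(0,m)$. By Proposition~\ref{duality} it is enough to show that it respects $x'=(1,m)$. Suppose not, and apply the lemma. The first term of $i^\nu=i(\sfs)$ is one of $\kappa_m,\dots,\kappa_l$, so the first $m-1$ components of $\nu$ are empty. Hence $\nu^{(m)}_1\ge2$, and $i^\nu$ begins $\kappa_m,\kappa_m+1$. It also follows that $\rho_x(\sfs,2)=2$. As $\alpha^{(m)}$ is a single column, $i(\sfs)$ begins $\kappa_m,\kappa_m-1$. This forces $e=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Suppose $\phi\neq0$ respects $x=(c,m)$. By Proposition~\ref{move}(1) it respects $(b,m)$ for all $b\ge c$.

Put $j=|\la\lf|+1$. Every tableau occurring in $\phi(z_\la)$ respects $(c,m)$ and $(c+1,m)$. So its entries $1,\dots,j-1$ fill $[\mu\lf]$, and $j$ lies at $(1,c+1,m)$. Let $\alpha$ and $\beta$ be the $l$-multipartitions obtained by adding this node to $[\la\lf]$ and $[\mu\lf]$. The defining relations for $z_\alpha$ and $z_\beta$ are among those for $z_\la$ and $z_\mu$.

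If $1,\dots,j$ fill $[\beta]$ in $\sft\in\Std(\mu)$, then $w_\sft\in\mathfrak S_j\times\mathfrak S_{n-j}$. So these $v_\sft$ span an $\HH_j$-module which is a direct sum of copies of $\Sp_\beta$, one for each placement of $j+1,\dots,n$. The components of $\phi(z_\la)$ define homomorphisms $\phi':\Sp_\alpha\to\Sp_\beta$ which respect $x$, and it suffices to show that each $\phi'$ is $m$-dominated.

Suppose $\pair{\phi'(v_\sfs)}{z^\beta}\neq0$. Lemma~\ref{count} gives $\rho_x(\sfs,c+1)\ge1$, so the first row of component $m$ of $\sfs$ is $1,\dots,c+1$. By \eqref{perp}, $(\phi')\dual$ respects the floor $(1,m)$. It respects the floor $(0,m)$ because $\beta$ has no nodes above it. Proposition~\ref{duality} completes the proof.
\end{proof}

\section{Column removal for arbitrary homomorphisms}\label{colsec}

\subsection{Product homomorphisms}\label{prodsec}

Fix a balanced wall $x=(c,m)$. By \eqref{iota}, restriction gives a degree-preserving injection
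\begin{equation}\label{restrict}
\Hom^x(\Sp_\la,\Sp_\mu)\longrightarrow\Hom(\Sp_{\la\lf},\Sp_{\mu\lf})\otimes\Hom(\Sp_{\la\rg},\Sp_{\mu\rg}).
\end{equation}
If $\phi\lf\otimes\phi\rg$ lies in the image, we denote its preimage by $\phi\lf\cj\phi\rg$ and say that this \emph{product} exists. This agrees with the definition in \cite[\S4.3]{fs}. A tableau respecting $x$ is $m$-dominated exactly when its two halves are. So $\DD_m(\la,\mu)$ is the preimage under \eqref{restrict} of $\DD_m(\la\lf,\mu\lf)\otimes\DD_m(\la\rg,\mu\rg)$.

To construct products we follow the route of \cite[\S4.2]{fs}, changing the right-hand part directly and the left-hand part by way of rows. Proposition~\ref{duality} lets us do this without any assumption outside component $m$.

\begin{lemma}\label{right}
If $\la\lf=\mu\lf$ and $\phi\rg\in\DD_m(\la\rg,\mu\rg)$, then $\id\cj\phi\rg$ exists.
\end{lemma}

\begin{proof}
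Assume $\phi\rg\neq0$, and let $a$ be the length of column $c+1$ of $\la^{(m)}$. Every tableau occurring in $\phi\rg(z_{\la\rg})$ has $1,\dots,a$ at the top of that column. So $\iota(z_{\mu\lf}\otimes\phi\rg(z_{\la\rg}))=hz_\mu$, where $h$ involves only the $\psi_j$ with $j>|\la\lf|+a$. We need only check that this vector is killed by $\mathsf g_A$ when $c\ge1$ and $A=(r,c,m)$ with $r\le a$. This element involves only the $\psi_j$ with $j<|\la\lf|+a$, so it commutes with $h$. It is also a Garnir element for $\mu$, so it kills $z_\mu$.
\end{proof}

\begin{lemma}\label{left}
If $\la\rg=\mu\rg$ and $\phi\lf\in\DD_m(\la\lf,\mu\lf)$, then $\phi\lf\cj\id$ exists.
\end{lemma}

\begin{proof}
The first $m-1$ components of $\la$ and $\mu$ agree, and can be attached afterwards by applying the functor $\circ$. So we may assume $m=1$. For a single partition $\sigma$ we have $\DD_1(\sigma,\sigma)=\F$, since $\sft_\sigma$ is the only standard tableau respecting every wall. Hence \eqref{restrict} gives an injection $\DD_1(\la,\mu)\to\DD_1(\la\lf,\mu\lf)$, and we must show that it is onto.

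Let $r$ be the number of rows of $\la\rg$, and cut at the floor $(r,1)$. Then $\la\tp=\mu\tp$. The multipartitions $\la\lf$ and $\mu\lf$ both have top part $(c^r)$, and their bottom parts are $\la\bt$ and $\mu\bt$. By Proposition~\ref{duality}, the row versions of \eqref{restrict} and of Lemma~\ref{right} give the two inequalities
\[
\dim\DD_1(\la\lf,\mu\lf)\le\dim\DD_1(\la\bt,\mu\bt)\le\dim\DD_1(\la,\mu).\qedhere
\]
\end{proof}

We can now prove our main theorem.

\begin{thm}[Column removal]\label{main}
Let $e$ and $\kappa$ be arbitrary, and suppose the wall $x=(c,m)$ is balanced.
\begin{enumerate}
\item The map $\phi\lf\otimes\phi\rg\mapsto\phi\lf\cj\phi\rg$ is an isomorphism of graded vector spaces
\[
\DD_m(\la\lf,\mu\lf)\otimes\DD_m(\la\rg,\mu\rg)\cong\DD_m(\la,\mu).
\]
\item If $x$ splits $\la$, then $\Hom^x(\Sp_\la,\Sp_\mu)=\DD_m(\la,\mu)$. The product of two non-zero homomorphisms then exists if and only if both are $m$-dominated.
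\item If $x$ does not split $\la$, then every product exists and \eqref{restrict} is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) is Frobenius reciprocity for $\Sp_\la\cong\Sp_{\la\lf}\circ\Sp_{\la\rg}$.

For (1), we must show that non-zero $m$-dominated maps $\phi\lf,\phi\rg$ have a product. By (3) we may assume $c\ge1$. Since $\phi\lf$ respects $(c-1,m)$ and $|\la\lf|=|\mu\lf|$, column $c$ of $\la^{(m)}$ is at least as long as column $c$ of $\mu^{(m)}$. So there is a multipartition $\nu$ with $\nu\lf=\la\lf$ and $\nu\rg=\mu\rg$. The two lemmas provide maps $\id\cj\phi\rg:\Sp_\la\to\Sp_\nu$ and $\phi\lf\cj\id:\Sp_\nu\to\Sp_\mu$, whose composite is $\phi\lf\cj\phi\rg$.

Part (2) follows from (1) and Theorem~\ref{rigid}.
\end{proof}

\begin{rmk}
Imposing the conditions at all remaining walls on both sides of (1) recovers the generalised column removal theorem of \cite{fs}. For $l=1$, part (2) is a converse to that theorem: at a wall splitting $\la$, only dominated homomorphisms can be joined. This applies in particular to symmetric groups in characteristic $2$.
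\end{rmk}

\subsection{Full homomorphism spaces}

\begin{thm}\label{classify}
Fix $e$, $\kappa$ and a wall $x=(c,m)$. The following are equivalent.
\begin{enumerate}
\item For all $n$ and all $\la,\mu$ for which $x$ is balanced, every product exists, and products give an isomorphism \eqref{removal} of graded vector spaces.
\item For all such $\la,\mu$, the two sides of \eqref{removal} have the same dimension.
\item Condition \textup{(A)} or condition \textup{(B)} of the introduction holds.
\end{enumerate}
\end{thm}

\begin{proof}
Under (A), statement (1) follows from Proposition~\ref{move}(2) and Theorem~\ref{main}(3). Under (B), Proposition~\ref{move}(3) applies to $\kappa$ and to the multicharges of both halves. So all homomorphisms in \eqref{removal} are $m$-dominated, and Theorem~\ref{main}(1) applies. Clearly (1) implies (2).

Now suppose (3) fails. We give $\la$ and $\mu$ for which $x$ is balanced and exactly one side of \eqref{removal} is zero. Components that we do not mention are empty, and we shift all residues so that $\kappa_m=0$. Since each $Q_{ij}$ is a polynomial in $u-v$, the R-matrices of \cite[\S1]{kkk} give a non-zero homomorphism $X\circ Y\to Y\circ X$ for all non-zero $X,Y$. So the left side is non-zero in Cases 2--4, where $\mu$ is obtained from $\la$ by exchanging two components of equal charge.

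\emph{Case 1: $c\ge1$ and $e=2$.} Take $\la^{(m)}=(c+1,c+1)$ and $\mu^{(m)}=(c+2,c)$. Then $\la\lf=\mu\lf$ and $\Sp_{\la\rg}\cong\Sp_{\mu\rg}$ up to shift, so the right side is non-zero. We have $i_\la=i_\mu=(0,1,1,0,0,\dots)$. In a standard $\mu$-tableau with this residue sequence, the entries $2b,2b+1$ occupy $(1,b+1,m)$ and $(2,b,m)$ in either order, for $1\le b\le c$. So $e(i_\la)\Sp_\mu$ has dimension $2^c$. It is a graded module for the tensor product of $c$ nil-Hecke algebras of rank two. It is therefore the graded simple module, and the $y_j$ have a one-dimensional common kernel on it \cite[\S2.2]{kl}. Hence any homomorphism sends $z_\la$ to a multiple of $z_\mu$. But $\sft_\mu$ respects $(c,m)$ and not $(c+1,m)$, so this multiple is zero by Proposition~\ref{move}(1).

\emph{Case 2: $\kappa_i=\kappa_j$, where $i<m<j$, or $c=0$ and $i=m<j$.} Take $\la^{(j)}=\mu^{(i)}=\sigma$ and $\la^{(i)}=\mu^{(j)}=\sigma'$, where $(\sigma,\sigma')$ is $((2),(1^2))$ if $e\neq2$ and $((3),(2,1))$ if $e=2$. Then $\la\lf$ and $\mu\lf$ have different contents, so the right side is zero.

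In the remaining cases $c\ge1$ and $e\neq2$.

\emph{Case 3: $\kappa_j=0$ with $j>m$.} Take $\la^{(m)}=\mu^{(j)}=(c+2)$ and $\la^{(j)}=\mu^{(m)}=(c+1,c+1)$. Then $\la\rg$ and $\mu\rg$ have different contents.

\emph{Case 4: $\kappa_i=0$ with $i<m$.} Take $\la^{(m)}=\mu^{(i)}=(c+1)$ and $\la^{(i)}=\mu^{(m)}=(c)$. Then $i_{\la\rg}=(c,0,\dots,c-1)$, while the only residue sequence of $\Sp_{\mu\rg}$ is $(0,1,\dots,c)$. So the right side is zero.

\emph{Case 5: $\kappa_i=c$ with $i<m$.} Take $\la^{(m)}=(c+1)$, $\mu^{(m)}=(c)$ and $\mu^{(i)}=(1)$. The right side is non-zero. But $i^\mu=(c,0,\dots,c-1)$ is not a residue sequence of $\Sp^\la$, so $\Hom(\Sp^\mu,\Sp^\la)=0$ and the left side is zero.
\end{proof}

\begin{rmk}
Case 5 can occur when $e\neq2$ and the $\kappa_i$ are distinct. So the remark following Theorem~4.1 in the arXiv version of \cite{fs} needs the additional hypothesis $\kappa_m+1\notin\{\kappa_1,\dots,\kappa_{m-1}\}$. The theorems of that paper are not affected.
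\end{rmk}

\section{Row removal}\label{rowsec}

Fix a balanced floor $(r,m)$, and put $n\tp=|\la\tp|$. Given $\phi\tp\in\DD_m(\la\tp,\mu\tp)$ and $\phi\bt\in\DD_m(\la\bt,\mu\bt)$, Proposition~\ref{duality} and the row version of Theorem~\ref{main} give an $m$-row-dominated homomorphism
\[
\chi:\Sp^\mu\longrightarrow\Sp^\la,\qquad z^\mu\longmapsto\iota\big(\phi\tp\dual(z^{\mu\tp})\otimes\phi\bt\dual(z^{\mu\bt})\big).
\]
Here $\iota$ is the row version of \eqref{iota}. Define $\phi\bt\rj\phi\tp:\Sp_\la\to\Sp_\mu$ to be the map with adjoint $\chi$. The row versions of Theorems~\ref{main} and \ref{classify} now read as follows.

\begin{cory}[Row removal]\label{row}
The map $\phi\bt\otimes\phi\tp\mapsto\phi\bt\rj\phi\tp$ is a graded isomorphism
\[
\DD_m(\la\bt,\mu\bt)\otimes\DD_m(\la\tp,\mu\tp)\cong\DD_m(\la,\mu).
\]
Row removal at $(r,m)$ holds for the full homomorphism spaces of all balanced pairs if and only if the multicharge $(-\kappa_l,\dots,-\kappa_1)$ and the wall $(r,l+1-m)$ satisfy \textup{(A)} or \textup{(B)}.
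\end{cory}

\subsection{The explicit formula}\label{formsec}

Let $E\tp$ and $E\bt$ be the sets of entries of $\sft_\la$ above and below the floor. Given a $\mu\bt$-tableau $\sft$ and a $\mu\tp$-tableau $\sfs$, relabel their entries in an order-preserving way by $E\bt$ and $E\tp$. Joining the results gives a $\mu$-tableau $\sft\rj\sfs$.

Every $w\in\mathfrak S_n$ has a unique reduced expression
\begin{equation}\label{normal}
w=d_1d_2\cdots d_n,\qquad d_j=s_{p_j-1}\cdots s_{j+1}s_j\quad(j\le p_j\le n).
\end{equation}
We use these expressions to define the vectors $v^\sfu$, and hence the $f_\sfu$, for every multipartition. For dominated homomorphisms, the next statement is the conjecture in \cite[\S4.4]{fs}.

\begin{thm}\label{conj}
Suppose $\phi\bt$ and $\phi\tp$ are $m$-dominated, with $\phi\bt(z_{\la\bt})=\sum_\sft a_\sft f_\sft$ and $\phi\tp(z_{\la\tp})=\sum_\sfs b_\sfs f_\sfs$. Then
\[
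(\phi\bt\rj\phi\tp)(z_\la)=\sum_{\sft,\sfs}a_\sft b_\sfs f_{\sft\rj\sfs}.
\]
\end{thm}

By \eqref{perp}, only $m$-dominated standard tableaux occur in the expansions of the three homomorphisms. For the proof we may assume that $\phi\bt$ and $\phi\tp$ are non-zero.

Put $k=\la^{(m)}_{r+1}$. Since $\chi\neq0$ respects the floors next to the balanced floor $(r,m)$, we have $\mu^{(m)}_{r+1}\le k$, and $\mu^{(m)}_r\ge\la^{(m)}_r\ge k$ if $r\ge1$. So in both $\la$ and $\mu$, the nodes left of the wall $x=(k,m)$ are those below the floor together with the rectangle
\[
R=\{(s,b,m):s\le r,\ b\le k\}.
\]
In particular $x$ is balanced. The following lemma extends the gluing lemma in \cite[\S4.4]{fs}.

\begin{lemma}\label{glue}
The map $(\sft,\sfs)\mapsto\sft\rj\sfs$ is a bijection from pairs of $m$-dominated standard tableaux to the $m$-dominated standard $\mu$-tableaux which agree with $\sft_\la$ on $R$.
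\end{lemma}

\begin{proof}
The walls $(1,m),\dots,(k,m)$ are balanced for $\la\tp$ and $\mu\tp$, so $\sfs$ agrees with $\sft_{\la\tp}$ on $R$. Since $\sft$ respects $(b-1,m)$, its entry at $(r+1,b,m)$ is at least that of $\sft_{\la\bt}$. Hence $\sft\rj\sfs$ is standard and agrees with $\sft_\la$ on $R$. Conversely, a standard tableau which respects $x$ and agrees with $\sft_\la$ on $R$ has the entries $E\tp$ above the floor, so it has the form $\sft\rj\sfs$. Finally, $\sft\rj\sfs$ respects a wall $(b,m)$ exactly when $\sft$ and $\sfs$ do.
\end{proof}

The coefficient of $f_\sfu$ in $(\phi\bt\rj\phi\tp)(z_\la)$ is
\[
c_\sfu=\pair{\tau(\psi^\sfu)z_\la}{\chi(z^\mu)}.
\]
We view $\tau(\psi^\sfu)$ as acting on $n$ strands, labelled by their starting positions. By \eqref{normal} it consists of $n$ successive \emph{pulls}. The $j$th pull $\psi_j\psi_{j+1}\cdots\psi_{p_j-1}$ moves strand $w^\sfu(j)$ to position $j$, and leaves the strands not yet pulled in increasing order.

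For $0\le s\le r$, let $n_s$ be the number of nodes of $\mu$ above the floor $(s,m)$. Let $L_s\subseteq\Std(\la)$ be the lower set of tableaux with one of $1,\dots,n_s$ below this floor, and let $K_s$ be the span of the corresponding vectors $v_\sfv$. Then $K_s$ is stable under all pulls after the $n_s$th. Since $\chi$ is $m$-row-dominated,
\begin{equation}\label{kill}
\pair{K_s}{\chi(z^\mu)}=0.
\end{equation}

\begin{lemma}\label{good}
If $\sfu=\sft\rj\sfs$ as in Lemma~\ref{glue}, then $c_\sfu=a_\sft b_\sfs$.
\end{lemma}

\begin{proof}
Call the strands in $E\tp$ \emph{top} strands and the others \emph{bottom} strands. Let $\Psi$ be the product of generators $\psi_j$ which moves the top strands to positions $1,\dots,n\tp$, one at a time in increasing order. We claim that
\begin{equation}\label{reorder}
\tau(\psi^\sfu)z_\la\equiv\big(\tau(\psi^\sfs)\otimes\tau(\psi^\sft)\big)\Psi z_\la\pmod{K_r}.
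\end{equation}
The last $n-n\tp$ pulls of $\tau(\psi^\sfu)$ form $1\otimes\tau(\psi^\sft)$. So we need only compare the product $P$ of the first $n\tp$ pulls with $(\tau(\psi^\sfs)\otimes1)\Psi$.

The first pull of $\tau(\psi^\sfs)$ commutes with the moves in $\Psi$ of all later top strands, and combines with the move of its own strand to give $\psi_1\cdots\psi_{p-1}$ for some $p$. We take this past the moves of the earlier top strands using
\[
(s_1\cdots s_{p-1})s_a=s_{a+1}(s_1\cdots s_{p-1})\qquad(a<p-1).
\]
Each step uses one braid move, involving two top strands and one bottom strand. Repeating this for the other pulls produces $P$. In every intermediate word, each crossing of a bottom strand is with a top strand and moves the bottom strand to the right.

The correction term for a braid move is obtained by replacing its three crossings with a polynomial in the $y_j$. Suppose that applying such a term to $z_\la$ gives a vector outside $K_r$. By Lemma~\ref{subexp}, an intermediate word then has a subexpression which omits a crossing of a bottom strand, and yet carries $E\bt$ to $\{n\tp+1,\dots,n\}$.

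Consider the first omitted crossing of a bottom strand, and call this strand $\beta$. At each stage, count the elements of $E\bt$ which the subexpression has placed weakly right of the position of $\beta$ in the full word. This count drops at the omitted crossing. It never rises, because $\beta$ only moves to the right. But its initial and final values both equal the number of elements of $E\bt$ which are at least $\beta$. This contradiction proves \eqref{reorder}.

Next we claim that
\begin{equation}\label{project}
\pair{\Psi z_\la}{\iota(a\otimes b)}=\pair{z_{\la\tp}}a\pair{z_{\la\bt}}b\qquad(a\in\Sp^{\la\tp},\ b\in\Sp^{\la\bt}).
\end{equation}
For $a=v^{\sfs'}$ and $b=v^{\sft'}$, the left side is the coefficient of $v^{\sft_\la}$ in $\tau(\Psi)(\psi^{\sfs'}\otimes\psi^{\sft'})z^\la$. If $\sfs'=\sft_{\la\tp}$ and $\sft'=\sft_{\la\bt}$, this word is a reduced expression for $w^{\sft_\la}$, and the coefficient is $1$. Otherwise the word is shorter, and the coefficient is $0$.

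Combining \eqref{kill}, \eqref{reorder} and \eqref{project} gives
\[
c_\sfu=\pair{\Psi z_\la}{\iota(\phi\tp\dual(v^\sfs)\otimes\phi\bt\dual(v^\sft))}=\pair{\phi\tp(z_{\la\tp})}{v^\sfs}\pair{\phi\bt(z_{\la\bt})}{v^\sft}=a_\sft b_\sfs.\qedhere
\]
\end{proof}

\begin{lemma}\label{bad}
If $\sfu\in\Std(\mu)$ is $m$-dominated and differs from $\sft_\la$ on $R$, then $c_\sfu=0$.
\end{lemma}

\begin{proof}
Let row $s+1$ be the first row of $R$ on which they differ, and put $N=n_s$. Let $G$ be the set of nodes of $\la$ left of $x$ and below the floor $(s,m)$. List these as $A_1,\dots,A_q$ in the order given by $\sft_\la$.

For $1\le a\le q$, let $W_a$ be the set of $\la$-tableaux $\sfv$, not necessarily standard, such that
\begin{itemize}
\item the entries in the first $s$ rows of $R$ are at most $N$;
\item $\sfv(G)=\{N+1,\dots,N+q\}$, and $\sfv(A_i)=N+i$ for $i\le a$.
\end{itemize}
Suppose $\sfv\in W_a$, and $\sfv'\trianglelefteq\sfv$ is standard and not in $L_s$. We claim that $\sfv'\in W_a$. Take $i\le a$ or $i=q$. All nodes up to $A_i$ in the order given by $\sft_\la$ have entries at most $N+i$ in $\sfv$, and so also in $\sfv'$ by \eqref{bruhat}. The entries of $\sfv'$ on $G$ exceed $N$, so $A_1,\dots,A_i$ contain $N+1,\dots,N+i$. Since $A_q$ is the last node left of $x$, the claim follows.

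Thus $L_s\cup(W_a\cap\Std(\la))$ is a lower set. Let $M_a$ be the span of the corresponding basis vectors. Then $M_q\subseteq M_a$, and $M_a$ is stable under $\psi_{N+i}$ for $a<i<q$. We also have the following.
\begin{itemize}
\item[$(*)$] If $\sfv\in W_a$ is standard and $N+a+1$ lies directly below or directly right of $A_a$, then $\psi_{N+a}v_\sfv\in K_s$.
\end{itemize}
Indeed, $\psi_{N+a}v_\sfv\in M_a$ by Proposition~\ref{action}(2). Its residue in position $N+a$ differs from the residue of $A_a$, so no tableau in $W_a$ can occur.

The first $N$ pulls move the strands labelled by the first $s$ rows of $R$ in $\sft_\la$, together with some strands labelled by nodes right of $x$. So their permutation takes $\sft_\la$ into $W_q$. By Lemma~\ref{subexp} and the claim, they send $z_\la$ into $M_q$.

Let $P$ be the product of the next $k$ pulls. It moves the strands in positions $N+i$ with $A_i\in X$ to positions $N+1,\dots,N+k$, keeping their order, where
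\[
X=\{\sft_\la^{-1}(\sfu(s+1,b,m)):1\le b\le k\}\subseteq G.
\]
Because $\sfu$ is $m$-dominated, $X$ lies in component $m$ and meets column $k$. By the choice of $s$, it is not row $s+1$ of $R$. The permutation underlying $P$ is a shuffle, so its reduced expressions differ only by commutations. By \eqref{kill} it is enough to show that $PM_q\subseteq K_s$.

Suppose first that some $A_{a+1}\in X$ lies directly below $A_a\notin X$. Then $P$ has $\psi_{N+a}$ as a right factor, and $(*)$ applies.

Otherwise $X$ meets each column of $G$ in an initial segment. As $X$ has $k$ elements and is not the top row, it misses some column $b<k$ of component $m$ while meeting column $b+1$. Let $A_a$ and $A_{a'}$ be the top nodes of $G$ in these two columns. Then $P$ has the right factor
\[
\psi_{N+a}\,(\psi_{N+a+1}\cdots\psi_{N+a'-1}).
\]
The bracketed product sends $M_q$ into $M_a$. In a standard tableau in $W_a$, the entry $N+a+1$ must lie directly below or directly right of $A_a$. So $(*)$ applies again.
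\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
Combine Lemmas~\ref{glue}, \ref{good} and \ref{bad}.
\end{proof}

The formula fails for some other choices of reduced expressions.

\begin{eg}
Take $e=\infty$, $\kappa=(5,0,0,0,-1,0)$, the floor $(0,2)$, and
\[
\la=((1),(1),(1^2),\varnothing,\varnothing,\varnothing),\qquad\mu=((1),\varnothing,\varnothing,(1),(1),(1)).
\]
The space $e(0,-1,0)\Sp^{\mu\bt}$ lies in a single degree, and we choose the basis $z,\psi_1\psi_2\psi_1z$ for it, where $z=z^{\mu\bt}$. The vector $f_{\sft^{\mu\bt}}$ is then killed by the $y_j$ and by $\psi_1$, so it defines a dominated homomorphism $\phi\bt$. Let $\phi\tp=\id$. The formula predicts $z_\la\mapsto f_\sfu$, where $v^\sfu=\psi_3\psi_2\psi_1z^\mu$. Now choose $\psi_2\psi_1\psi_2v^\sfu$ as the other basis vector of $e(i_\la)\Sp^\mu$. Since $\psi_1\psi_2\psi_1v^\sfu=\psi_2\psi_1\psi_2v^\sfu+v^\sfu$, we get $\psi_1f_\sfu\neq0$, although $\psi_1z_\la=0$.
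\end{eg}

\section{Column removal for Ext groups}\label{extsec}

In this section we fix a wall $x=(0,m)$ with $m<l$. We discard the empty component $m$ of each left-hand part, which shifts degrees by an amount depending only on the content. Put $\kappa\rg=(\kappa_1,\dots,\kappa_m)$ and $\kappa\lf=(\kappa_{m+1},\dots,\kappa_l)$. Regard $I$ as a graph in which $i$ is joined to $i\pm1$, and let $d$ be the least distance between an entry of $\kappa\lf$ and an entry of $\kappa\rg$.

The cyclotomic algebra $\HH_n^\kappa$ is the quotient of $\HH_n$ by the elements $y_1^ae(i)$, where $a$ is the number of entries of $\kappa$ equal to $i_1$. In statements about $\HH_n^\kappa$ we assume that $e=\infty$, or $e=\operatorname{char}\F$, or $\operatorname{char}\F\nmid e$. After extending scalars it is then a (possibly degenerate) Ariki--Koike algebra \cite{bk}.

\begin{thm}\label{ext}
Suppose $x$ is balanced, and put $n\lf=|\la\lf|$ and $n\rg=|\la\rg|$. For $i<d$ there is a graded isomorphism
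\[
\Ext^i_{\HH_n}(\Sp_\la,\Sp_\mu)\cong\bigoplus_{a+b=i}\Ext^a_{\HH_{n\lf}}(\Sp_{\la\lf},\Sp_{\mu\lf})\otimes\Ext^b_{\HH_{n\rg}}(\Sp_{\la\rg},\Sp_{\mu\rg}).
\]
The same holds with the three algebras replaced by $\HH_n^\kappa$, $\HH_{n\lf}^{\kappa\lf}$ and $\HH_{n\rg}^{\kappa\rg}$.
\end{thm}

We assume $d\ge1$ from now on. Say that a module has \emph{type} L (respectively R) if each of its residue sequences begins with an entry of $\kappa\lf$ (respectively $\kappa\rg$).

\subsection{The affine algebra}

Suppose $X,Y$ are modules for a tensor product $C\otimes C'$ of algebras. There is a spectral sequence from the Hochschild cohomology $H^p(C',\Ext^q_C(X,Y))$ to $\Ext^{p+q}_{C\otimes C'}(X,Y)$. So vanishing of Ext in degrees less than $d$ passes from $C$ to $C\otimes C'$, and we use this without comment. The complex in the next proof is the KLR analogue of the duality complex for Hecke algebras studied by Kato \cite{kato}.

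\begin{lemma}\label{far}
If $j\ge1$ and $X,Y$ are $\HH_j$-modules of types \textup R and \textup L respectively, then $\Ext^i_{\HH_j}(X,Y)=0$ for $i<d$.
\end{lemma}

\begin{proof}
We use induction on $j$, and may assume that $X$ and $Y$ are non-zero and have the same content. In a residue sequence of $X$, each term is an entry of $\kappa\rg$, or is equal or adjacent to an earlier term. For otherwise the relation $\psi_r^2e(i)=e(i)$ would let us move it to the front. Some term is an entry of $\kappa\lf$, so $j-1\ge d$.

For $J\subseteq\{1,\dots,j-1\}$, let $\HH_J$ be the subalgebra generated by the idempotents, the $y_r$ and the $\psi_r$ with $r\in J$. Put
\[
C_p=\bigoplus_{|J|=j-1-p}\HH_j\otimes_{\HH_J}X\qquad(0\le p\le j-1).
\]
Alternating sums of the natural surjections make this a complex, with $C_0=X$. By the basis theorem \cite[Theorem~2.5]{kl}, $\HH_j\otimes_{\HH_J}X$ is the direct sum of the spaces $\psi_w\otimes X$ over those $w$ with no right descent in $J$. Filter the complex by the length of $w$. In the associated graded complex, the part belonging to $w$ is $X$ tensored with the augmented chain complex of the simplex on the ascents of $w$. This is exact unless $w$ is the longest element, which contributes only to $C_{j-1}$. So
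\[
C_{j-1}\longrightarrow\cdots\longrightarrow C_1\longrightarrow X\longrightarrow0
\]
is exact.

For $p\ge1$, Frobenius reciprocity and the inductive hypothesis, applied to the first tensor factor of $\HH_J$, give $\Ext^i(C_p,Y)=0$ for $i<d$. Since $j-1\ge d$, the result follows by dimension shifting.
\end{proof}

\begin{lemma}\label{vanish}
Suppose $X$ is an $\HH_j$-module of type \textup L, and $\nu$ is an $l$-multipartition of $j$ with $\nu\rg\neq\varnothing$. Then $\Ext^i_{\HH_j}(X,\Sp_\nu)=0$ for $i<d$.
\end{lemma}

\begin{proof}
Up to shift this space is $\Ext^i(\Sp^\nu,X\dual)$, where $X\dual$ is the dual of $X$, and $\Sp^\nu$ is $\Sp^{\nu\rg}\circ\Sp^{\nu\lf}$. Apply Frobenius reciprocity, and then Lemma~\ref{far} to the first tensor factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext} for $\HH_n$]
Let $X$ be an $\HH_j\otimes\HH_{n-j}$-module whose restriction to $\HH_j$ has type L. The $\HH_j$-module $\Sp_\mu/N_x(\mu,j)$ is filtered by modules $\Sp_\nu$ with $\nu\rg\neq\varnothing$. So Lemma~\ref{vanish} and Frobenius reciprocity give
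\begin{equation}\label{affine}
\Ext^i_{\HH_n}(\Ind X,\Sp_\mu)\cong\Ext^i_{\HH_j\otimes\HH_{n-j}}(X,N_x(\mu,j))\qquad(i<d).
\end{equation}
Now take $X=\Sp_{\la\lf}\boxtimes\Sp_{\la\rg}$, and use \eqref{iota} and the K\"unneth formula.
\end{proof}

Formula \eqref{affine} holds for every $\mu$, and $N_x(\mu,j)=0$ when $j>|\mu\lf|$. So it also shows that
\begin{equation}\label{order}
\Ext^i_{\HH_n}(\Sp_\sigma,\Sp_\nu)=0\qquad\text{if }i<d\text{ and }|\sigma\lf|>|\nu\lf|.
\end{equation}

\subsection{The cyclotomic algebra}

We use two known facts, in which we suppress grading shifts.
\begin{itemize}
\item $\HH_j^\kappa$ is cellular for the dominance order, with cell modules $\Sp^\nu$. The basis element indexed by $\sfs,\sft\in\Std(\nu)$ lies in $e(i(\sfs))\HH_j^\kappa e(i^\nu)\HH_j^\kappa e(i(\sft))$. There is also a version with cell modules $\Sp_\nu$ \cite{hm1,kmr}.
\item $\HH_{j+1}^\kappa$ is free over $\HH_j^\kappa$. The module induced from $\Sp_\nu$ has a filtration with one column Specht factor for each addable node of $\nu$ \cite{hm2}.
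\end{itemize}
Let $\varepsilon\in\HH_j^\kappa$ be the sum of the $e(i)$ for which $i_1$ is an entry of $\kappa\rg$. Since $d\ge1$, the algebra $\HH_j^{\kappa\lf}$ is the quotient of $\HH_j^\kappa$ by the ideal generated by $\varepsilon$. Its modules are the $\HH_j^\kappa$-modules of type L.

\begin{lemma}\label{cyc}
Let $\nu$ be an $l$-multipartition of $j$.
\begin{enumerate}
\item If $\nu\rg\neq\varnothing$ and $X$ is an $\HH_j^{\kappa\lf}$-module, then $\Ext^i_{\HH_j^\kappa}(X,\Sp_\nu)=0$ for $i<d$.
\item $\Ext^i_{\HH_j^\kappa}(\HH_j^{\kappa\lf},\Sp_\nu)=0$ for $0<i<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t\le d$, let $\mathcal Y_t$ be the class of $\HH_j^\kappa$-modules $Y$ with $\Ext^i_{\HH_j}(X,Y)=0$ for all $i<t$ and all $\HH_j^{\kappa\lf}$-modules $X$. We show by induction on $t$ that the same vanishing then holds over $\HH_j^\kappa$. This suffices by Lemma~\ref{vanish}.

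By cellularity, $\HH_j^\kappa\varepsilon$ is filtered by modules $\Sp^\sigma$ with $\sigma\rg\neq\varnothing$. Its dual $E$ is therefore an injective $\HH_j^\kappa$-module in $\mathcal Y_d$. If $Y\in\mathcal Y_t$ with $t\ge1$, then no simple submodule of $Y$ is killed by $\varepsilon$. So $Y$ embeds in a direct sum of copies of $E$, and the quotient lies in $\mathcal Y_{t-1}$. Dimension shifting completes the induction.

(2) By (1) we may assume $\nu\rg=\varnothing$, so that $\Sp^\nu$ has type L. The kernel of $\HH_j^\kappa\to\HH_j^{\kappa\lf}$ contains the cell ideal belonging to the shapes $\sigma$ with $\sigma\rg\neq\varnothing$, and equals it by comparing dimensions. So the kernel is filtered by these $\Sp^\sigma$. By duality and (1), $\Ext^{i-1}(\Sp^\sigma,\Sp_\nu)\cong\Ext^{i-1}(\Sp^\nu,\Sp_\sigma)=0$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext} for $\HH_n^\kappa$]
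Homomorphisms are the same for the affine and cyclotomic algebras, so we may assume $d\ge2$. Put
\[
B_j=\HH_j^{\kappa\lf}\otimes\HH_{n-j}^{\kappa\rg},\qquad Z_j=\HH_n^\kappa\otimes_{\HH_j^\kappa}\HH_j^{\kappa\lf}.
\]
By Frobenius reciprocity, Proposition~\ref{action}(3) and Lemma~\ref{cyc}(2),
\begin{equation}\label{acyclic}
\Ext^i_{\HH_n^\kappa}(Z_j,\Sp_\mu)=0\qquad(0<i<d).
\end{equation}
If $X$ is a $B_j$-module, then $\Ind X$ is an $\HH_n^\kappa$-module. Indeed, its restriction to $\HH_1\otimes\HH_{n-1}$ has a Mackey filtration with at most two layers, on which $y_1$ satisfies the cyclotomic relations for $\kappa\lf$ and $\kappa\rg$ respectively. In particular there is a surjection $Z_j\to\Ind B_j$.

The module $\Ind B_j$ is filtered by the $\Sp_\nu$ with $|\nu\lf|=j$, each occurring $|\Std(\nu\lf)|\,|\Std(\nu\rg)|$ times. By the induction rule, $Z_j$ has a filtration with the same factors, together with factors $\Sp_\sigma$ for which $|\sigma\lf|>j$. By \eqref{order} with $i=1$, the latter can be moved to the bottom, where they form a submodule $Z_j'$. By \eqref{order} with $i=0$, this submodule maps to zero in $\Ind B_j$. Comparing dimensions gives $Z_j/Z_j'\cong\Ind B_j$.

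We now prove by descending induction on $j\ge n\lf$ that
\[
\Ext^i_{\HH_n^\kappa}(\Ind X,\Sp_\mu)\cong\Ext^i_{B_j}(X,N_x(\mu,j))\qquad(i<d)
\]
for every $B_j$-module $X$. The right side is zero when $j>n\lf$, so the inductive hypothesis gives $\Ext^i_{\HH_n^\kappa}(Z_j',\Sp_\mu)=0$ for $i<d$. With \eqref{acyclic}, this shows that $\Ext^i_{\HH_n^\kappa}(\Ind B_j,\Sp_\mu)=0$ for $0<i<d$. So if $P_\bullet$ is a projective resolution of $X$, then the complex $\Hom(\Ind P_\bullet,\Sp_\mu)$ computes the left side in degrees less than $d$. By \eqref{affine} in degree zero, this complex is $\Hom(P_\bullet,N_x(\mu,j))$, which completes the induction. The theorem is the case $j=n\lf$ and $X=\Sp_{\la\lf}\boxtimes\Sp_{\la\rg}$.
\end{proof}

\begin{eg}
For every $d\ge1$, both statements can fail in degree $d$. Take $e=\infty$, and first take the multicharge $(d,0)$. For $0\le t\le d+1$ let $Y_t$ be the Specht module labelled by $((1^{d+1-t}),(t))$. Its residue sequences are the shuffles of $(0,\dots,t-1)$ and $(d,\dots,t)$. Those ending in $t-1$ give a submodule, and the quotient is isomorphic to the corresponding submodule of $Y_{t+1}$. So, up to shifts, there is an exact sequence
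\[
0\to Y_0\to Y_1\to\dots\to Y_{d+1}\to0.
\]
For $1\le t\le d$ we have $\Ext^*_{\HH_{d+1}}(Y_{d+1},Y_t)=0$: argue as in Lemma~\ref{vanish}, and note that the contents in the first tensor factor differ. Hence the sequence gives a non-zero class in $\Ext^d(Y_{d+1},Y_0)$ over the affine algebra, and this class comes from the cyclotomic algebra.

Now take $\kappa\lf=(0,M,\dots,(d+1)M)$ with $M$ large, and obtain $\kappa\rg$ by adding $d$ to each entry. In the first pair of components give $\la$ and $\mu$ the shapes of $Y_{d+1}$ and $Y_0$. In the other $d+1$ pairs give them the shapes of $Y_0$ and $Y_1$. The wall is balanced, and $\la\lf$ and $\mu\lf$ have different contents, so the right side in Theorem~\ref{ext} vanishes in every degree. Different pairs use non-adjacent sets of residues, so the relevant summand of $\HH_n$ is Morita equivalent to the tensor product of those for the pairs. The class above and the inclusions $Y_0\to Y_1$ then show that $\Ext^d(\Sp_\la,\Sp_\mu)\neq0$ for both algebras.
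\end{eg}

\begin{rmk}
For $\HH_n$, the theorem does not extend to walls inside a component. If $e\neq2$, $\la=\mu=((2))$ and $c=1$, then in degree one the left side has dimension $1$ and the right side has dimension $2$.
\end{rmk}

\section{Index of notation}\label{indsec}

\begin{tabular}{@{}p{3.3cm}p{10.3cm}l@{}}
$\la\lf,\la\rg,\la\tp,\la\bt$&the parts of $\la$ cut off by a wall or a floor&\ref{tabsec}\\
$\sft_\la,\sft^\la$&the tableaux filled by columns and by rows&\ref{tabsec}\\
$\rho_x(\sft,k)$&the number of entries at most $k$ right of $x$ in $\sft$&\ref{tabsec}\\
$\Sp_\la,z_\la,v_\sft$&column Specht module, generator and basis&\ref{klrsec}\\
$N_x(\la,j)$&the span of the $v_\sft$ with $1,\dots,j$ left of $x$&\ref{klrsec}\\
$\iota$&the embedding of the outer product of the two halves&\ref{klrsec}\\
$\Sp^\la,z^\la,v^\sft$&row Specht module, generator and basis&\ref{dualsec}\\
$f_\sft$, $\phi\dual$&the basis dual to the $v^\sft$, and the adjoint of $\phi$&\ref{dualsec}\\
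$\Hom^x$, $\DD_m$&homomorphisms respecting $x$, and $m$-dominated ones&\ref{wallsec}\\
$\cj$&the product across a wall&\ref{prodsec}\\
$\rj$&the product across a floor&\ref{rowsec}\\
$d$&the distance between $\kappa\lf$ and $\kappa\rg$&\ref{extsec}
\end{tabular}

\end{document}
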